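# Sample-Optimal and Agnostic Learning of Trivial Phase Mixed States

Claude

*Autonomous unpublished manuscript*

## Abstract

A mixed state on a lattice is in the trivial phase if a shallow, locally reversible channel circuit prepares it. Hu et al. showed that a generation circuit for such an $n$-qubit state can be learned to trace distance $\varepsilon$ from $\tilde O(n^2/\varepsilon^2)$ copies at constant depth, and from quasi-polynomially many copies at polylogarithmic depth. We strengthen this result in three ways. At constant depth, a polynomial-time algorithm needs only $O(n/\varepsilon^2)$ copies. This is optimal, and Pauli measurements cannot achieve it. At polylogarithmic depth with bounded gates, $\tilde O(n/\varepsilon^2)$ copies suffice in quasi-polynomial time. Finally, we remove the promise on the input. Given copies of an arbitrary state, we output a shallow circuit whose Bures error is within a constant factor of that of the best trivial phase state, in polynomial time at constant depth. All three results follow from a reduction to learning product states.

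## 1 Introduction

Which many-body states can be learned from few copies and then regenerated efficiently? For pure states of shallow lattice circuits, efficient algorithms are known in every dimension [HLB+24, LL25, KKR24]. Hu et al. [HKK+26] extended them to mixed states in the *trivial phase*. These states are prepared by a shallow channel circuit in which each gate can be undone, on the state it acts on, by a gate with the same support [SH25, SLM+25].

The task is as follows. The learner receives copies of an $n$-qubit state $\rho$ on a $k$-dimensional lattice. It must describe a shallow channel circuit $\mathcal W$ with $\mathcal W(\rho_0)\approx\rho$, where $\rho_0=|0\rangle\langle0|^{\otimes n}$. For preparation depth $d$, gate size $c$ and $s=cd$, the main theorem of [HKK+26] achieves error $\varepsilon$ with failure probability $\delta$ using

$$2^{O(s^k)}\,\frac{n^2}{\varepsilon^2}\log\frac n\delta \tag{1}$$

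copies. To our knowledge, no time-efficient learner with a better bound is known for this class.

The bound (1) is quadratic in $n$ and exponential in the depth, although a circuit of bounded gates has only $O(nd)$ parameters. Its proof also tolerates a perturbation of the input only of order $\varepsilon/n$.

The last limitation has a concrete cause. For a small constant $p$, the state $(1-p)|0^n\rangle\langle0^n|+p|1^n\rangle\langle1^n|$ is close to $\rho_0$. Yet any constant-depth circuit that reproduces its single-site marginals has Hamming weight concentrated near $pn$, so its output is nearly orthogonal to the target. A robust learner therefore cannot simply match marginals.

### 1.1 Main result

Let $\beta$ denote the Bures distance, whose square equals the infidelity up to a constant factor. Our result is stated formally in Theorem 17.

**Theorem 1 (Main Theorem, informal).** *Fix $k$. In each case below there is an algorithm that, with probability $1-\delta$, outputs a $(k+1)$-layer channel circuit $\mathcal W$ with gates on $O(s^k)$ qubits and the stated guarantee.*

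1. *(Optimal copies.) If $\rho$ is in the trivial phase, then $\|\mathcal W(\rho_0)-\rho\|_1\le\varepsilon$, using $M=2^{O(s^k)}(n+\log(1/\delta))/\varepsilon^2$ copies and time $2^{O(s^k)}\tilde O(nM)$.*
2. *(Polynomial dependence on depth.) The same guarantee holds with $(n/\varepsilon^2)\,\mathrm{poly}(2^c,d,\log\frac n{\varepsilon\delta})$ copies and time $(n/\varepsilon)^{\mathrm{poly}(2^c,d)}\,\mathrm{polylog}(1/\delta)$.*
3. *(No promise.) If $\rho$ is arbitrary, then $\beta(\mathcal W(\rho_0),\rho)\le817(k+1)\,\mathrm{OPT}+\varepsilon$, where $\mathrm{OPT}$ is the Bures distance from $\rho$ to the trivial phase states with parameters $c,d$. The copies and time are $\mathrm{poly}(n,2^{s^k},1/\varepsilon,\log(1/\delta))$.*

Part 1 is optimal in $n$, $\varepsilon$ and $\delta$ (Theorem 18). The same theorem shows that single-qubit Pauli measurements need $\Omega(n^2/\varepsilon^2)$ copies, so a sharper analysis of Pauli classical shadows could not give this improvement.

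For $c=O(1)$ and $d=\mathrm{polylog}(n)$, part 2 lowers the number of copies from quasi-polynomial to nearly linear, and the time remains quasi-polynomial. In part 3, the approximation ratio does not depend on $n$, $c$ or $d$.

### 1.2 Applications

**Shallow unitary circuits.** Unitary gates are reversible, so Theorem 1 covers their output states. For these states, parts 1 and 2 improve the $\tilde O(2^{O(d^k)}n^2/\varepsilon^2)$ copies of [KKR24], and part 3 gives a constant-factor agnostic learner.

**Imperfect sources.** Suppose a device emits a trivial phase state $\sigma$, except that with probability $p$ it emits an arbitrary state. Part 3 generates $\sigma$ with infidelity $O(p+\varepsilon^2)$ at every system size.

**Classical generative models.** The factor $n^2\log n$ in the sample bound of [HKK+26] for trivial phase distributions on bits becomes $n$ (Corollary 19).

### 1.3 Related works

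**Learning shallow circuits.** We generate the state by local extension maps. These come from Kim, Kitaev and Ranard [KKR26] and were applied to learning by Kim, Kim and Ranard [KKR24]. Their existence for trivial phase mixed states (Lemma 5) is due to [HKK+26]. Both learning papers find the maps by semidefinite programming and add their errors linearly. Near-linear copy bounds for pure states were known with exponential time [ZLK+24]. Faster algorithms exist for random brickwork circuits [AHS26], but they do not cover worst-case or mixed states. Our Lemma 7 is an analogue of the squared Hellinger subadditivity of Daskalakis and Pan for Bayesian networks [DP17].

**Tomography and selection.** Adaptive single-copy measurements learn a $q$-dimensional state to infidelity $\gamma$ from $\tilde O(q^3/\gamma)$ copies [CHL+23, FO24]. We follow their idea of adapting the measurement to the current estimate, with a different analysis that loses no logarithms. Part 2 uses the threshold search of Bădescu and O'Donnell [BO24], who also applied it to hypothesis selection.

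**Agnostic tomography.** Most known algorithms compete with classes of pure states, such as product states [BBK+25, BHN26]. The closest work is that of Arulandu, Diakonikolas, Kane and Li [ADKL25]. Using classical robust statistics, they learn products of mixed qubits to trace distance $O(\mathrm{opt}\log(1/\mathrm{opt}))$, where $\mathrm{opt}$ is the best achievable trace distance. They also give evidence that a constant factor in trace distance is intractable. Our bound implies only $O(\sqrt{\mathrm{opt}})$ in trace distance, but it gives a constant factor in Bures distance and covers the whole trivial phase. Our algorithm is modeled on classical outlier filters [DKK+16, SCV18], except that it acts coherently on each copy.

### 1.4 Discussions

The three parts use different measurements. Part 1 measures local windows of single copies. Part 2 measures a window jointly across copies. Part 3 runs a global quantum circuit on each single copy. We do not know whether one efficient algorithm can achieve all three guarantees, and the copy bound in part 3 is not near-linear. As in [HKK+26], the output circuit need not itself be locally reversible. We have not optimized constants.

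## 2 Technical Overview

### 2.1 From the trivial phase to product states

The generation circuit has $k+1$ layers of well-separated gates. Surround each gate of a layer by a buffer, and call the result a *window*. A trivial phase state is a product across these windows, and the rest of the lattice can be recovered from the buffers alone. The recovery map commutes with the gates, so the error of the layer can be evaluated on a product state. There, *squared* Bures distances are subadditive. It therefore suffices to learn $k+1$ product states, each with total squared error $O(\varepsilon^2)$.

### 2.2 Learning the product states

Each window now needs infidelity only $\varepsilon^2/n$ on average. Adaptive tomography reaches infidelity $\gamma$ at a cost proportional to $1/\gamma$, which gives part 1. Selecting among the possible lightcones of a window removes the dependence on its Hilbert space dimension, which gives part 2.

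For part 3, we show that if the input is close to a product state but has misleading marginals, then some sum of window observables has too large a variance. We postselect on a weak measurement that suppresses this variance. Each such step moves the purification of the input strictly closer to that of the unknown product state.

### 2.3 Proof roadmap

Section 3 fixes notation and recalls the structure of the trivial phase. Section 4 proves the reduction, and Section 5 gives the three product state learners. Section 6 proves the main theorem and states the lower bounds. Section 7 treats classical distributions.

## 3 Preliminaries

### 3.1 Notions and concepts

- **Lattice.** $\Lambda\subset\mathbb Z^k$ has $n$ sites with one qubit each, and distances are in $\ell_\infty$. The set $S(r)$ consists of the sites within distance $r$ of $S$, and $\bar S=\Lambda\setminus S$. Implicit constants and polynomial degrees may depend on $k$.
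- **Circuits.** A $(c,d)$-circuit $\mathcal E=\mathcal E_d\circ\dots\circ\mathcal E_1$ has $d$ layers of disjoint channel gates. Each gate has at most $c$ qubits and diameter at most $c$. We write $s=cd$, and $\mathcal E_{<\ell}$ for the first $\ell-1$ layers. The learner knows $c$ and $d$, but not the gates or their positions.
- **Distances.** We use $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, $\beta=\sqrt{2-2F}$ and $H(\rho,\sigma)=\|\sqrt\rho-\sqrt\sigma\|_2$. For distributions, $h(p,p')=\|\sqrt p-\sqrt{p'}\|_2$. For lists of states we use the metric
$$\Delta(\boldsymbol\tau,\boldsymbol\sigma)=\Big(\sum_i\beta(\tau_i,\sigma_i)^2\Big)^{1/2}.$$

**Fact 2 (Bures distance; see [Wat18, FC95]).**

1. *$\beta(\rho,\sigma)$ is the minimum Euclidean distance between purifications. It is a metric, it contracts under channels, and $\beta\le H$.*
2. *$\beta(\rho,\sigma)^2\le\|\rho-\sigma\|_1\le2\beta(\rho,\sigma)$.*
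3. *$F$ is multiplicative, so $\beta(\bigotimes_i\tau_i,\bigotimes_i\sigma_i)\le\Delta(\boldsymbol\tau,\boldsymbol\sigma)$.*
4. *There is an orthonormal basis whose outcome distributions $p,p'$ on $\rho,\sigma$ satisfy $h(p,p')=\beta(\rho,\sigma)$.*

### 3.2 The trivial phase and local extendibility

**Definition 3 (Trivial phase [HKK+26]).** A state $\sigma$ belongs to $\mathsf{Triv}(c,d,\varepsilon_{\rm LR})$ if $\sigma=\mathcal E(\rho_0)$ for a $(c,d)$-circuit with the following property. For every $\ell$ and every gate $\mathcal G$ of layer $\ell$, some channel $\tilde{\mathcal G}$ with the same support satisfies

$$\|\tilde{\mathcal G}\circ\mathcal G\circ\mathcal E_{<\ell}(\rho_0)-\mathcal E_{<\ell}(\rho_0)\|_1\le\varepsilon_{\rm LR}.$$

Throughout, $\varepsilon,\delta\in(0,1/3]$ and

$$\zeta=\frac{\varepsilon}{16(k+1)},\qquad\varepsilon_{\rm LR}=\frac{\zeta^2}{nd},\qquad\mathsf T=\mathsf{Triv}(c,d,\varepsilon_{\rm LR}).$$

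The main theorem of [HKK+26] assumes a preparation for every $\varepsilon_{\rm LR}>0$, and its proof uses the value $\varepsilon/(8n^2d)$. We need only the single value above.

The next two statements are from [HKK+26]. Appendix A proves them, because we need an error bound that scales with $|BE|$ rather than $n$.

**Fact 4 (Distant regions factorize).** *If $\sigma\in\mathsf T$ and the regions $W_i$ have pairwise distances greater than $2s$, then $\sigma_{\cup_iW_i}=\bigotimes_i\sigma_{W_i}$.*

**Lemma 5 (Local extendibility).** *Let $\sigma\in\mathsf T$. Let $\Lambda=ABCDE$ be a partition, possibly with empty parts, with $\mathrm{dist}(A,C)>2s$ and $\mathrm{dist}(B,D)>2s$. Then some channel $\Phi$ from $BE$ to $BC$ satisfies*

$$\|\Phi(\sigma_{ABE})-\sigma_{ABC}\|_1\le d\,|BE|\,\varepsilon_{\rm LR}.$$

## 4 Reduction to Product States

### 4.1 Covering scheme

We use a variant of the covering in [KKR24] in which the buffers are also well separated.

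Let $g=(4k+10)s$. A point $x\in\mathbb Z^k$ has *color* $j\in\{1,\dots,k+1\}$ if $\lfloor x_a/g\rfloor\not\equiv j\pmod{k+1}$ for all $k$ coordinates $a$. Every point has at least one color. The points of one color form cubes of side $kg$ at mutual distances greater than $g$. Their nonempty intersections with $\Lambda$ are the *cells* of that color.

Set $S_0=\varnothing$. Given $S=S_{j-1}$, define for each cell $K_i$ of color $j$

$$\begin{aligned}
C_i&=K_i(2s(j-1))\setminus S, & G_i&=C_i(2s), & W_i&=G_i(2s),\\
D_i&=G_i\setminus(S\cup C_i), & E_i&=S\cap G_i\cap D_i(2s), & B_i&=(S\cap G_i)\setminus E_i.
\end{aligned}$$

Let $A_i=\Lambda\setminus G_i$ and $S_j=(S\cup\bigcup_iC_i)\setminus\bigcup_iE_i$. Here $G_i$ is the support of a gate of layer $j$, $W_i$ is its window, and $S_j$ is the region generated after $j$ layers.

**Lemma 6 (Covering scheme).**

1. *Each partition $\Lambda=A_iB_iC_iD_iE_i$ satisfies the hypotheses of Lemma 5.*
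2. *A layer has at most $n$ windows. They have pairwise distances greater than $2s$, and each has at most $w=((k+1)g)^k=O(s^k)$ qubits.*
3. *$S_{k+1}=\Lambda$.*

*Proof.* Item 1 follows from the definitions of $G_i$ and $E_i$. Item 2 follows from $W_i\subseteq K_i((2k+4)s)$ and $g-(4k+8)s=2s$.

For item 3, let $U_j$ be the union of the cells of colors greater than $j$. We show by induction that $\bar S_j\subseteq U_j(2sj)$. This holds for $j=0$, since $U_0=\Lambda$. Given the claim for $j-1$, the set $Z=\bar S_{j-1}\setminus\bigcup_iC_i$ lies in $U_j(2s(j-1))$. The $G_i$ are disjoint, so $D_i\subseteq Z$ and $E_i\subseteq Z(2s)$. Hence $\bar S_j=Z\cup\bigcup_iE_i\subseteq U_j(2sj)$. Finally, $U_{k+1}=\varnothing$. ∎

**Remark.** On a torus of side at least $(k+1)g$, cut each cycle into a multiple of $k+1$ arcs with lengths between $g$ and $2g$. Using the arc index in place of $\lfloor x_a/g\rfloor$ gives the same lemma with $w$ larger by a factor of at most $2^k$.

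### 4.2 Errors within a layer add in squares

**Lemma 7 (Square subadditivity).** *Let $\sigma\in\mathsf T$ and fix a layer. For each $i$, let $\mathcal M_i,\mathcal N_i$ be channels with input $G_i$ and a common output system. Put $\mathcal M=\bigotimes_i\mathcal M_i$ and $\mathcal N=\bigotimes_i\mathcal N_i$. Then*

$$\beta(\mathcal M(\sigma),\mathcal N(\sigma))\le\Big(\sum_i\beta\big(\mathcal M_i(\sigma_{W_i}),\mathcal N_i(\sigma_{W_i})\big)^2\Big)^{1/2}+2\zeta.$$

*Proof.* Apply Lemma 5 with $A=\bigcup_iG_i$, $B=\bigcup_iW_i\setminus A$, $C=\Lambda\setminus AB$ and $D=E=\varnothing$. Call the resulting channel $\Psi$. By Fact 4, $\pi:=\sigma_{AB}=\bigotimes_i\sigma_{W_i}$. By Fact 2(2), $\beta(\Psi(\pi),\sigma)\le\zeta$. Thus

$$\begin{aligned}
\beta(\mathcal M(\sigma),\mathcal N(\sigma))
&\overset{\rm(i)}\le\beta(\mathcal M\Psi(\pi),\mathcal N\Psi(\pi))+2\zeta\\
&\overset{\rm(ii)}=\beta(\Psi\mathcal M(\pi),\Psi\mathcal N(\pi))+2\zeta
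\overset{\rm(iii)}\le\beta(\mathcal M(\pi),\mathcal N(\pi))+2\zeta.
\end{aligned}$$

Step (i) uses the triangle inequality and contractivity. Step (ii) holds because $\Psi$ does not act on $A$. Step (iii) is contractivity. The last two states are products over $i$, so Fact 2(3) finishes the proof. ∎

### 4.3 Overall error of the generation circuit

**Theorem 8 (Reduction).** *There is a classical algorithm that takes one density matrix $\tau_i$ for each window of each layer, runs in time $n\,\mathrm{poly}(2^w,\log(n/\varepsilon))$, and outputs a $(k+1)$-layer circuit $\mathcal W$ with gates on the regions $G_i$. For every $\sigma\in\mathsf T$,*

$$\beta(\mathcal W(\rho_0),\sigma)\le4\sum_{j=1}^{k+1}(\Delta_j+\zeta),\qquad\text{where }\Delta_j^2=\sum_{i\text{ in layer }j}\beta(\tau_i,\sigma_{W_i})^2.$$

*Proof.* For a channel $\Phi$ from $B_iE_i$ to $B_iC_i$ and a state $\tau$ on $W_i$, define the loss

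$$\ell_i(\Phi,\tau)=\beta\big(\Phi(\mathrm{Tr}_{C_iD_i}\tau),\ \mathrm{Tr}_{D_iE_i}\tau\big).$$

Maximizing the corresponding fidelity over $\Phi$ is a semidefinite program [BT16]. We solve it to find $\Phi_i$ minimizing $\ell_i(\cdot,\tau_i)$ within $\zeta/\sqrt n$. The gate on $G_i$ discards $C_iD_i$, applies $\Phi_i$, and initializes $D_iE_i$ to $|0\rangle$.

Let $\Phi_i^*$ be the channel from Lemma 5. Tracing out the complement of $W_i$ gives $\ell_i(\Phi_i^*,\sigma_{W_i})^2\le d|G_i|\varepsilon_{\rm LR}$. These bounds sum to at most $\zeta^2$ over a layer. Replacing $\tau_i$ by $\sigma_{W_i}$ changes the loss of any channel by at most $2\beta(\tau_i,\sigma_{W_i})$. Therefore

$$\ell_i(\Phi_i,\sigma_{W_i})\le\ell_i(\Phi_i^*,\sigma_{W_i})+4\beta(\tau_i,\sigma_{W_i})+\zeta/\sqrt n.$$

By Minkowski's inequality, in layer $j$,

$$\Big(\sum_i\ell_i(\Phi_i,\sigma_{W_i})^2\Big)^{1/2}\le4\Delta_j+2\zeta. \tag{2}$$

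Apply Lemma 7 with $\mathcal M_i=\Phi_i\circ\mathrm{Tr}_{C_iD_i}$ and $\mathcal N_i=\mathrm{Tr}_{D_iE_i}$. Then trace out the sites outside $S_{j-1}\cup\bigcup_iG_i$. Since $S_{j-1}\cap G_i=B_iE_i$ and $S_j\cap G_i=B_iC_i$, we obtain

$$\beta\Big(\big(\textstyle\bigotimes_i\Phi_i\big)(\sigma_{S_{j-1}}),\ \sigma_{S_j}\Big)\le4\Delta_j+4\zeta.$$

Write $\hat\sigma_j=\sigma_{S_j}\otimes|0\rangle\langle0|_{\bar S_j}$. Layer $j$ thus maps $\hat\sigma_{j-1}$ to within $4\Delta_j+4\zeta$ of $\hat\sigma_j$. We have $\hat\sigma_0=\rho_0$ and $\hat\sigma_{k+1}=\sigma$, so the triangle inequality and contractivity give the claim. ∎

## 5 Learning Algorithms

In this section $\sigma=\bigotimes_{i=1}^m\sigma_i$ is a product over $m$ registers. Each register has at most $w$ qubits, and $q=2^w$.

### 5.1 Adaptive local tomography

Let $\tau$ be a $q$-dimensional state with eigenbasis $\{|a\rangle\}$. Define a measurement $\mathsf M_\tau$ with the $4q^2$ effects

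$$\frac1{8q}|u_{abr}\rangle\langle u_{abr}|,\qquad|u_{abr}\rangle=|a\rangle+\mathrm i^r|b\rangle,\qquad a,b\in\{1,\dots,q\},\quad r\in\{0,1,2,3\}.$$

The effects sum to the identity, because $\sum_r|u_{abr}\rangle\langle u_{abr}|=4(|a\rangle\langle a|+|b\rangle\langle b|)$. We write $\mathsf M_\tau(\omega)$ for the outcome distribution on a state $\omega$.

**Lemma 9 (One round contracts the error).** *For all $q$-dimensional states $\tau,\omega,\omega'$,*

$$H(\omega,\omega')^2\le\tfrac14H(\omega,\tau)^2+584\,q\;h\big(\mathsf M_\tau(\omega),\mathsf M_\tau(\omega')\big)^2.$$

*Proof.* Write $x=H(\omega,\omega')$ and $\theta=H(\omega,\tau)$. Let $p,p'$ be the two outcome distributions, and put $h_{ab}^2=\sum_r(\sqrt{p_{abr}}-\sqrt{p'_{abr}})^2$. Let $\Theta$ be the diagonal matrix with entries $\Theta_a=\frac12(\sqrt{\omega_{aa}}+\sqrt{\omega'_{aa}})$.

Expanding the effects gives

$$\omega_{ab}=2q\sum_r\mathrm i^{-r}p_{abr},\qquad\sum_rp_{abr}=\frac{\omega_{aa}+\omega_{bb}}{2q},$$

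and likewise for $\omega'$. By Cauchy–Schwarz,

$$|\omega_{ab}-\omega'_{ab}|\le\sqrt{2q}\,h_{ab}\Big(\sqrt{\omega_{aa}+\omega_{bb}}+\sqrt{\omega'_{aa}+\omega'_{bb}}\Big)\le\sqrt{8q}\,h_{ab}(\Theta_a+\Theta_b).$$

Define the Hermitian matrix $Y$ by $Y_{ab}=(\omega_{ab}-\omega'_{ab})/(\Theta_a+\Theta_b)$, with $0/0=0$. Then

$$\omega-\omega'=\Theta Y+Y\Theta,\qquad y^2:=\|Y\|_2^2\le8q\,h(p,p')^2.$$

We continue as in the proof of the Powers–Størmer inequality. Put $X=\sqrt\omega-\sqrt{\omega'}$, $P=\sqrt\omega+\sqrt{\omega'}$, $V=X-Y$ and $Z=\Theta-P/2$. Since $\omega-\omega'=\frac12(PX+XP)$,

$$\tfrac12(PV+VP)=ZY+YZ.$$

It follows that

$$x^2-xy\overset{\rm(i)}\le\mathrm{Tr}(XV)\overset{\rm(ii)}\le\mathrm{Tr}(P|V|)\overset{\rm(iii)}\le2\|Z\|_2\,y. \tag{3}$$

Step (i) is Cauchy–Schwarz. Step (ii) applies $P\pm X\succeq0$ to the positive and negative parts of $V$. For (iii), multiply the preceding identity by $\mathrm{sgn}(V)$ and take the trace.

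It remains to bound $Z$. The $a$-th column of $\sqrt\omega$ has norm $\sqrt{\omega_{aa}}$, and $\sqrt\tau$ is diagonal. Comparing column norms gives $\|\mathrm{diag}(\sqrt{\omega_{aa}})-\sqrt\tau\|_2\le\theta$. Hence $\|\mathrm{diag}(\sqrt{\omega_{aa}})-\sqrt\omega\|_2\le2\theta$. The same argument for $\omega'$ gives the bound $2(\theta+x)$. So $\|Z\|_2\le2\theta+x$, and (3) becomes $x^2\le3xy+4\theta y$.

Using $3xy\le\frac12x^2+\frac92y^2$, we conclude that $x^2\le9y^2+8\theta y\le\frac14\theta^2+73y^2$. ∎

**Theorem 10 (Product states from linearly many copies).** *From*

$$M=O\big((q^3m+q\log(1/\delta))/\zeta^2\big)$$

*copies of $\sigma$, one can find $\boldsymbol\tau$ with $\Delta(\boldsymbol\tau,\boldsymbol\sigma)\le\zeta$ with probability $1-\delta$. Each measurement acts on one register of one copy. The time is $\mathrm{poly}(q)\,\tilde O(mM)$.*

*Proof.* Start from maximally mixed estimates $\tau_i^0$. In round $t=1,\dots,R$, take $2^t$ fresh copies and measure register $i$ of each with $\mathsf M=\mathsf M_{\tau_i^{t-1}}$. Let $\hat p$ be the empirical distribution. Choose a state $\tau_i^t$ that minimizes $h(\mathsf M(\cdot),\hat p)^2$ within $2^{-t}$. This is a convex program of size $\mathrm{poly}(q)$.

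Put $Z_{it}=2^th(\hat p,\mathsf M(\sigma_i))^2$. Since $\sigma_i$ is feasible in the minimization,

$$h(\mathsf M(\sigma_i),\mathsf M(\tau_i^t))^2\le(4Z_{it}+2)2^{-t}.$$

Apply Lemma 9 with $(\tau,\omega,\omega')=(\tau_i^{t-1},\sigma_i,\tau_i^t)$ and unroll the recursion. With $u_t=2^{t-R}$,

$$\sum_iH(\sigma_i,\tau_i^R)^2\le2m\,4^{-R}+584\,q\,2^{-R}\sum_{i,t}u_t(4Z_{it}+2). \tag{4}$$

Agrawal [Agr20] proved that the empirical distribution of $N$ draws from a distribution $p$ on $K$ points satisfies $\mathbb E\exp(\frac N2\mathrm{KL}(\hat p\|p))\le2^{K-1}$. We also have $h^2\le\mathrm{KL}$. By Jensen's inequality, $\mathbb E\,e^{u_tZ_{it}/2}\le2^{4q^2u_t}$ conditionally on the earlier rounds.

Under the same conditioning, the $Z_{it}$ are independent across $i$, because $\sigma$ is a product. As $\sum_tu_t\le2$, we get $\mathbb E\exp(\frac12\sum_{i,t}u_tZ_{it})\le2^{8q^2m}$. By Markov's inequality, with probability $1-\delta$,

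$$\sum_{i,t}u_tZ_{it}\le12q^2m+2\ln(1/\delta).$$

The right side of (4) is then $O(2^{-R}(q^3m+q\log(1/\delta)))$. Choose the least $R$ that makes this bound at most $\zeta^2$, and use $\beta\le H$. Fewer than $2^{R+1}$ copies are consumed. ∎

### 5.2 Selection among lightcones

**Fact 11 (Threshold search [BO24, Theorem 1.1]).** *Given projectors $\Pi_1,\dots,\Pi_L$ and thresholds $\theta_l\in[0,1]$, one can use $O((\log^2L+\log\frac1{\delta'})\log\frac1{\delta'})$ copies of a state $\omega$ to do one of the following, with error probability at most $\delta'$: name an $l$ with $\mathrm{Tr}(\omega\Pi_l)>\theta_l-0.1$, or declare that $\mathrm{Tr}(\omega\Pi_l)\le\theta_l$ for all $l$.*

The procedure of [BO24] applies each projector coherently across the copies and compares the count with a noisy threshold. Its time is therefore polynomial in $L$, the number of copies and the cost of a projector.

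**Theorem 12 (Windows from few copies).** *Let the $\sigma_i$ be the window marginals, for one layer, of a state in $\mathsf T$. One can find $\boldsymbol\tau$ with $\Delta(\boldsymbol\tau,\boldsymbol\sigma)\le\zeta$ with probability $1-\delta$, using $(n/\varepsilon^2)\,\mathrm{poly}(2^c,d,\log\frac n{\varepsilon\delta})$ copies and time $(n/\varepsilon)^{\mathrm{poly}(2^c,d)}\,\mathrm{polylog}(1/\delta)$.*

*Proof.* The windows are disjoint, so they can share the same copies. It suffices to learn one window $W_i$ to $\beta^2\le\gamma:=\zeta^2/n$ with failure probability $\delta/n$. Set $b=\lceil24/\gamma\rceil$ and $\xi=1/(20b)$.

*Candidates.* The state $\sigma_i$ is a marginal of a circuit on $W_i(s)$ with $O(ds^k)$ gates (Appendix A). Each gate has at most $16^c$ real parameters. Enumerating the supports and discretizing the gates gives a list of $N$ states, with

$$\log N=O\big(16^c\,d\,s^k\log(2^cs/\xi)\big).$$

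The list contains a state $\nu^*$ with $\|\nu^*-\sigma_i\|_1\le\xi$.

*Tests.* For a projector $\Pi$ on $b$ copies, write $e_\Pi(\nu)=\mathrm{Tr}(\nu^{\otimes b}\Pi)$. Then $|e_\Pi(\nu^*)-e_\Pi(\sigma_i)|\le b\xi=0.05$.

For every pair of candidates with $\beta(\nu,\nu')^2\ge\gamma/4$, define a test $\Pi$ as follows. Measure the $b$ copies in the basis of Fact 2(4), and accept the strings that are more likely under $\nu$ than under $\nu'$. Then

$$e_\Pi(\nu)-e_\Pi(\nu')\ge1-F(\nu,\nu')^b\ge1-e^{-3}>0.9. \tag{5}$$

*Halving.* Keep a set of surviving candidates, initially all of them. Let $\mu_\Pi$ be a median of $e_\Pi$ over the survivors. Run threshold search on fresh blocks $\sigma_i^{\otimes b}$, with threshold $\mu_\Pi+0.2$ for each test $\Pi$ and threshold $1.2-\mu_\Pi$ for $I-\Pi$. Thresholds above $1$ can be omitted.

If the search returns $\Pi$, then $e_\Pi(\nu^*)>\mu_\Pi$, and we delete all survivors with $e_\Pi\le\mu_\Pi$. The case $I-\Pi$ is symmetric. Each deletion keeps $\nu^*$ and removes at least half of the survivors. So within $1+\log_2N$ calls, the search declares that $|e_\Pi(\sigma_i)-\mu_\Pi|\le0.2$ for all tests.

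Now output any candidate $\nu$ with $|e_\Pi(\nu)-\mu_\Pi|\le0.25$ for all tests. The candidate $\nu^*$ qualifies, so one exists. By (5), $\beta(\nu,\nu^*)<\sqrt\gamma/2$. Also $\beta(\nu^*,\sigma_i)\le\sqrt\xi\le\sqrt\gamma/2$. Hence $\beta(\nu,\sigma_i)^2\le\gamma$.

Take $\delta'=\delta/(n(1+\log_2N))$. The procedure uses $b\cdot\mathrm{poly}(\log N,\log(n/\delta))$ copies and time $\mathrm{poly}(N,2^{s^k},b,\log(1/\delta))$. ∎

### 5.3 Filtering an arbitrary input

We now receive copies of a state $\rho$ that is only close to the product $\sigma$. Fix $0<\eta\le1/20$. We begin with a known uncertainty relation [Fle01].

**Lemma 13 (Shift of the mean).** *If $F(\omega,\sigma)^2\ge1-\eta^2$, then every Hermitian $J$ satisfies*

$$\big(\mathrm{Tr}\,J(\omega-\sigma)\big)^2\le3\eta^2(\mathrm{Var}_\omega J+\mathrm{Var}_\sigma J).$$

*Proof.* Take purifications $\psi,\phi$ of $\omega,\sigma$ with overlap $F(\omega,\sigma)$. Let $f,f'$ be the means of $J$ in them. Then

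$$(f-f')\langle\phi|\psi\rangle=\langle\phi|(J-f')|\psi\rangle-\langle\phi|(J-f)|\psi\rangle.$$

The vector $(J-f')\phi$ is orthogonal to $\phi$, and the part of $\psi$ orthogonal to $\phi$ has norm at most $\eta$. So the first term has modulus at most $\eta\sqrt{\mathrm{Var}_\sigma J}$. Similarly, the second has modulus at most $\eta\sqrt{\mathrm{Var}_\omega J}$. Square, and use $2/(1-\eta^2)\le3$. ∎

A *probe* is a finite family $\mathbf J=(J^a)_a$ of observables $J^a=\sum_iJ_i^a$. Here $J_i^a$ is Hermitian and acts on register $i$, and we require $N_i:=\sum_a(J_i^a)^2\preceq I$ for every $i$. For a state $\omega$ with marginals $\boldsymbol\omega=(\omega_i)$, define

$$V_\omega(\mathbf J)=\sum_a\mathrm{Var}_\omega J^a,\qquad v_\omega(\mathbf J)=\sum_i\mathrm{Tr}(\omega_iN_i),\qquad\Gamma(\omega)=\sup_{\mathbf J}\big[V_\omega(\mathbf J)-100\,v_\omega(\mathbf J)\big].$$

The zero probe shows that $\Gamma\ge0$. Since $\sigma$ is a product, $V_\sigma\le v_\sigma$. The next lemma says that the marginals can be trusted when the *excess variance* $\Gamma$ is small.

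**Lemma 14 (Certificate).** *If $F(\omega,\sigma)^2\ge1-\eta^2$, then*

$$\Delta(\boldsymbol\omega,\boldsymbol\sigma)^2\le300\eta^2+\eta\sqrt{3\Gamma(\omega)}.$$

*Proof.* For each $i$, take the basis of Fact 2(4) for $\omega_i,\sigma_i$, with outcome distributions $p,p'$. Let $J_i$ be diagonal in this basis, with entries $(p_z-p'_z)/(p_z+p'_z)$ and $0/0=0$. Then $J_i^2\preceq I$, and

$$\mathrm{Tr}\,J_i(\omega_i-\sigma_i)=\mathrm{Tr}\,J_i^2(\omega_i+\sigma_i)=\sum_z\frac{(p_z-p_z')^2}{p_z+p_z'}\ge\beta(\omega_i,\sigma_i)^2.$$

Let $\chi$ be the sum over $i$ of the left side, so that $\chi\ge\Delta(\boldsymbol\omega,\boldsymbol\sigma)^2$. The single observable $J=\sum_iJ_i$ is a probe with $v_\omega+v_\sigma=\chi$. Lemma 13 gives

$$\chi^2\le3\eta^2(V_\omega+V_\sigma)\le3\eta^2(\Gamma(\omega)+100\chi).$$

Solving for $\chi$ proves the claim. ∎

When $\Gamma$ is large, a nearly optimal probe lets us improve the state.

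**Lemma 15 (Filter step).** *Let $\phi$ purify $\sigma$. Let $\psi$ be an unnormalized vector with $\|\psi-\phi\|\le\eta$ whose normalization purifies $\omega$. Suppose that a probe $\mathbf J$ and real numbers $f_a$ satisfy*

$$V_\omega-100v_\omega\ge\max\{10^5\eta^2,\ \Gamma(\omega)-3\eta^2\},\qquad\sum_a(f_a-\mathrm{Tr}\,\omega J^a)^2\le\eta^2.$$

*Put $Q=\sum_a(J^a-f_a)^2$, and let $\kappa>0$ satisfy $\kappa Q\preceq I$. Then*

$$\|(I-\kappa Q)\psi-\phi\|^2\le\|\psi-\phi\|^2-\kappa\eta^2.$$

*Proof.* The vector $\phi$ is within $\eta$ of the span of $\psi$, so $F(\omega,\sigma)^2\ge1-\eta^2$. Write $V=V_\omega(\mathbf J)$ and $\Delta=\Delta(\boldsymbol\omega,\boldsymbol\sigma)$. The hypothesis gives $\eta^2\le10^{-5}V$, $v_\omega\le0.01V$ and $\Gamma(\omega)\le\frac43V$. By Lemma 14,

$$\Delta^2\le0.003V+2\sqrt{10^{-5}}\,V\le0.01V.$$

Apply the contraction $\sqrt{N_i}$ to closest purifications of $\omega_i$ and $\sigma_i$. This gives $\sqrt{\mathrm{Tr}\,\sigma_iN_i}\le\sqrt{\mathrm{Tr}\,\omega_iN_i}+\beta(\omega_i,\sigma_i)$. Hence

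$$V_\sigma\le v_\sigma\le2v_\omega+2\Delta^2\le0.04V.$$

By Lemma 13 and $\eta\le1/20$,

$$y^2:=\langle\phi|Q|\phi\rangle=V_\sigma+\sum_a(\mathrm{Tr}\,\sigma J^a-f_a)^2\le V_\sigma+6\eta^2(V+V_\sigma)+2\eta^2\le0.06V.$$

On the other hand, $x^2:=\langle\psi|Q|\psi\rangle\ge(1-\eta)^2V\ge0.9V$. So $y\le x/3$, and

$$\begin{aligned}
\|(I-\kappa Q)\psi-\phi\|^2-\|\psi-\phi\|^2
&=-2\kappa x^2+2\kappa\,\mathrm{Re}\langle\phi|Q|\psi\rangle+\kappa^2\langle\psi|Q^2|\psi\rangle\\
&\overset{\rm(i)}\le-\kappa x^2+2\kappa xy\overset{\rm(ii)}\le-\kappa\eta^2.
\end{aligned}$$

Step (i) uses Cauchy–Schwarz and $0\preceq\kappa Q\preceq I$. Step (ii) uses $y\le x/3$ and $x^2/3\ge0.3V\ge\eta^2$. ∎

**Theorem 16 (Agnostic learning of product states).** *There is an algorithm that uses $\mathrm{poly}(m,q,1/\zeta,\log(1/\delta))$ time and copies of $\rho$, and always outputs a list of states $\boldsymbol\tau$. If $\sigma$ is a product state with $\beta(\rho,\sigma)\le1/20$, then with probability $1-\delta$,*

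$$\Delta(\boldsymbol\tau,\boldsymbol\sigma)\le204\,\beta(\rho,\sigma)+\zeta.$$

*Proof.* First suppose we know a number $\eta$ with $\beta(\rho,\sigma)\le\eta\le1/20$. The algorithm keeps a list of filters $I-\kappa Q$, initially empty. Let $\omega$ be the state obtained by applying these Kraus operators in order to $\rho$ and normalizing. Repeat the following steps.

1. Estimate on $\omega$ every Pauli expectation supported on at most two registers, to accuracy $\eta^2/\mathrm{poly}(m,q)$.
2. Find a probe that maximizes the estimated value of $V_\omega-100v_\omega$ within $\eta^2$. Call its estimated value $\hat\Gamma$.
3. If $\hat\Gamma\le2\cdot10^5\eta^2$, stop and output states $\tau_i$ with $\|\tau_i-\omega_i\|_1\le\eta^2/m$.
4. Otherwise let $f_a$ be the estimated means of the $J^a$. Append the filter of Lemma 15, with $\kappa$ as specified below.

*Finding the probe.* Expand $J_i^a=\sum_Pu^a_{iP}P$ in Pauli strings, and let $\mathsf G=\sum_au^a(u^a)^{\mathsf T}$. The objective and the operators $N_i$ are linear in $\mathsf G$. Conversely, every real $\mathsf G\succeq0$ has such a factorization with at most $mq^2$ terms. So step 2 is a semidefinite program.

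The constraints $N_i\preceq I$ imply $\sum_P\mathsf G_{iP,iP}\le1$. Thus all entries of $\mathsf G$ have modulus at most $1$. With a suitable polynomial in step 1, the objective of every probe is therefore estimated within $\eta^2$. The same estimates give the accuracy required of $f_a$ and $\tau_i$.

*Implementing the filter.* Let $L=\sum_a|a\rangle\otimes(J^a-f_a)$, so that $L^\dagger L=Q$. This is a linear combination of polynomially many isometries $|a\rangle\otimes P$. Its coefficients have $\ell_1$ norm $\alpha\le\alpha_{\max}=\mathrm{poly}(m,q)$. The linear combination of unitaries method [CW12] gives a polynomial-size unitary $U$ and an ancilla projector $\Pi$ with $\langle0|U^\dagger\Pi U|0\rangle=Q/\alpha^2$.

Apply $U$, postselect on $I-\Pi$, apply $U^\dagger$, and postselect the ancillas on $|0\rangle$. The resulting Kraus operator is $I-\kappa Q$ with $\kappa=\alpha^{-2}$, and $\kappa Q\preceq I$.

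*Correctness.* Assume that all estimates are accurate. Take purifications $\psi_0,\phi$ of $\rho,\sigma$ with $\|\psi_0-\phi\|\le\eta$. Let $\psi_t$ be the unnormalized vector after $t$ filters.

In step 2 we have $\Gamma(\omega)\le\hat\Gamma+2\eta^2$, and the chosen probe has true value at least $\hat\Gamma-\eta^2$. By induction, Lemma 15 applies whenever step 4 is reached, and

$$\|\psi_t-\phi\|^2\le\eta^2(1-t/\alpha_{\max}^2).$$

So at most $\alpha_{\max}^2$ filters are added. A fresh copy passes the whole list with probability $\|\psi_t\|^2\ge0.9$, so each copy of $\omega$ costs $O(1)$ copies of $\rho$ on average. Hoeffding's inequality and a union bound then give the required estimates with polynomial resources.

At termination, $\Gamma(\omega)\le(2\cdot10^5+2)\eta^2$. Lemma 14 gives $\Delta(\boldsymbol\omega,\boldsymbol\sigma)\le33\eta$, and hence $\Delta(\boldsymbol\tau,\boldsymbol\sigma)\le34\eta$.

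*Unknown $\eta$.* We use Lepski's method. Run the algorithm with $\eta_r=2^{-r}/20$ for $r=0,\dots,R$, where $R$ is the first index with $102\eta_R\le\zeta$. Give each run failure probability $\delta/(R+1)$. A run that exceeds its resource bound returns arbitrary states. Output the result $\boldsymbol\tau^r$ with the largest $r$ such that

$$\Delta(\boldsymbol\tau^r,\boldsymbol\tau^{r'})\le68\eta_{r'}\quad\text{for all }r'\le r.$$

Let $r^*\le R$ be the largest index with $\eta_{r^*}\ge\beta(\rho,\sigma)$. All runs up to $r^*$ are correct, so $r^*$ meets the condition. The output is thus within $68\eta_{r^*}+34\eta_{r^*}$ of $\boldsymbol\sigma$. Finally, $102\eta_{r^*}\le\max\{204\beta(\rho,\sigma),\zeta\}$. ∎

## 6 Complexity Analysis

**Theorem 17 (Main Theorem).** *Let $\mathsf T$ be as in Section 3.2. In each case below, an algorithm given $M$ copies of $\rho$ runs in time $T$ and outputs a $(k+1)$-layer channel circuit $\mathcal W$ whose gates have diameter $O(s)$. The guarantee holds with probability at least $1-\delta$.*

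1. *If $\rho\in\mathsf T$, then $\|\mathcal W(\rho_0)-\rho\|_1\le\varepsilon$, with*
$$M=2^{O(s^k)}\,\frac{n+\log(1/\delta)}{\varepsilon^2},\qquad T=2^{O(s^k)}\,\tilde O(nM).$$
2. *If $\rho\in\mathsf T$, then $\|\mathcal W(\rho_0)-\rho\|_1\le\varepsilon$, with*
$$M=\frac n{\varepsilon^2}\,\mathrm{poly}\Big(2^c,d,\log\frac n{\varepsilon\delta}\Big),\qquad T=(n/\varepsilon)^{\mathrm{poly}(2^c,d)}\,\mathrm{polylog}(1/\delta).$$
3. *If $\rho$ is arbitrary, then*
$$\beta(\mathcal W(\rho_0),\rho)\le817(k+1)\min_{\sigma\in\mathsf T}\beta(\rho,\sigma)+\frac\varepsilon2,$$
*with $M,T=\mathrm{poly}(n,2^{s^k},1/\varepsilon,\log(1/\delta))$.*

*Proof.* Treat the $k+1$ layers on separate batches of copies, each with failure probability $\delta/(k+1)$. In a layer, take the windows as registers and discard all other qubits. By Lemma 6, $m\le n$ and $q=2^{O(s^k)}$. By Fact 4, every state in $\mathsf T$ restricts to a product over these registers. Pass the estimates to Theorem 8.

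For parts 1 and 2, Theorems 10 and 12 respectively give $\Delta_j\le\zeta$. So $\beta(\mathcal W(\rho_0),\rho)\le8(k+1)\zeta=\varepsilon/2$, and Fact 2(2) gives the trace norm bound.

For part 3, the minimum is attained because $\mathsf T$ is compact. Let $\sigma$ attain it, with value $\eta$. If $\eta>1/20$, the claim follows from $\beta\le\sqrt2$. Otherwise, contractivity and Theorem 16 give $\Delta_j\le204\eta+\zeta$. Then

$$\beta(\mathcal W(\rho_0),\rho)\le\eta+4(k+1)(204\eta+2\zeta)\le817(k+1)\eta+\varepsilon/2.\qquad∎$$

The following lower bounds are proved in Appendix B. The first is the standard bound for learning product distributions, and we include it for completeness.

**Theorem 18 (Lower bounds).** *Let $n\ge20$ and $\varepsilon\le1/120$. Suppose an algorithm learns every state in $\mathsf{Triv}(1,1,0)$ to trace norm error $\varepsilon$ with probability $1-\delta\ge2/3$.*

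1. *It needs $\Omega((n+\log(1/\delta))/\varepsilon^2)$ copies.*
2. *If it measures each qubit of each copy in a Pauli basis, even one chosen adaptively, it needs $\Omega(n^2/\varepsilon^2)$ copies.*

## 7 Application to Classical Generative Models

**Corollary 19 (Trivial phase distributions).** *Let $P$ be a distribution on $\{0,1\}^\Lambda$ with $\mathrm{diag}(P)\in\mathsf T$. With the sample and time bounds of Theorem 17(1), a classical algorithm outputs $k+1$ layers of local stochastic gates. With probability $1-\delta$, they generate $P$ from $0^n$ within $\ell_1$ distance $\varepsilon$.*

*Proof.* A sample $x$, viewed as the state $|x\rangle$, is a copy of $\sigma=\mathrm{diag}(P)$. The window measurements of Theorem 10 on $|x\rangle$ can be simulated classically.

Dephase the input and output of each learned gate $\Phi_i$, which makes it stochastic. Since $\sigma_{W_i}$ is diagonal, contractivity shows that $\ell_i(\Phi_i,\sigma_{W_i})$ does not increase. So (2) still holds, and the rest of the proof is unchanged. ∎

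## Appendix A. Backward Lightcones and Local Extendibility

The arguments in this appendix follow [HKK+26].

Call a set of gates of $\mathcal E$ *closed* if, with each gate, it contains every overlapping gate of an earlier layer. We identify a set of gates with the channel that applies them in order. The backward lightcone $\mathcal B_S$ is the smallest closed set containing all gates that touch $S$. It is supported in $S(s)$, and $\mathcal B_{S\cup S'}=\mathcal B_S\cup\mathcal B_{S'}$.

A gate outside $\mathcal B_S$ avoids $S$. It also avoids every gate of $\mathcal B_S$ in the same or a later layer, so it can be moved after $\mathcal B_S$. Therefore

$$\mathcal B_{S\cup S'}=\mathcal Q\circ\mathcal B_S,\qquad\mathcal Q\text{ supported in }S'(s)\setminus S. \tag{6}$$

Taking $S'=\bar S$ gives $\sigma_S=\mathrm{Tr}_{\bar S}\,\mathcal B_S(\rho_0)$.

*Proof of Fact 4.* The lightcones $\mathcal B_{W_i}$ act inside the disjoint regions $W_i(s)$, and $\rho_0$ is a product. ∎

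*Proof of Lemma 5.* The gates outside $\mathcal B_{ACD}$ act inside $BE$, so there are at most $d|BE|$ of them. Undo them one at a time in decreasing order of layer.

When a gate $\mathcal G$ of layer $\ell$ is reached, the remaining circuit has the form $\mathcal C\circ\mathcal G\circ\mathcal E_{<\ell}$. Here $\mathcal C$ consists of other gates of layer $\ell$ and later gates of $\mathcal B_{ACD}$, so it is disjoint from $\mathcal G$. Thus $\tilde{\mathcal G}$ commutes with $\mathcal C$ and removes $\mathcal G$ with error at most $\varepsilon_{\rm LR}$. The composition $\mathcal P$ of the reversing gates acts on $BE$ and satisfies

$$\|\mathcal P(\sigma)-\mathcal B_{ACD}(\rho_0)\|_1\le d\,|BE|\,\varepsilon_{\rm LR}. \tag{7}$$

Let $\mathcal R_Y$ reset a region $Y$ to $|0\rangle$. Take $Y=(CD)(s)\setminus A$ and $Y'=Y\setminus C(s)$. By (6), $\mathcal B_{ABC}=\mathcal Q\circ\mathcal B_A$ with $\mathcal Q$ supported in $(BC)(s)\setminus A$.

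Define $\Phi$ by appending $|0\rangle$ on $CD$ and applying $\mathrm{Tr}_{DE}\circ\mathcal Q\circ\mathcal R_Y\circ\mathcal P$. None of these maps touches $A$. Since $CD\subseteq Y$ and $\mathcal P$ avoids $CD$, we have $\Phi(\sigma_{ABE})=\mathrm{Tr}_{DE}\,\mathcal Q\mathcal R_Y\mathcal P(\sigma)$. By (7), this is within the claimed error of

$$\begin{aligned}
\mathrm{Tr}_{DE}\,\mathcal Q\mathcal R_Y\mathcal B_{ACD}(\rho_0)
&\overset{\rm(i)}=\mathrm{Tr}_{DE}\,\mathcal Q\mathcal R_Y\mathcal B_A(\rho_0)
\overset{\rm(ii)}=\mathrm{Tr}_{DE}\,\mathcal Q\mathcal R_{Y'}\mathcal B_A(\rho_0)\\
&\overset{\rm(iii)}=\mathrm{Tr}_{DE}\,\mathcal Q\mathcal B_A(\rho_0)=\sigma_{ABC}.
\end{aligned}$$

Step (i) holds because, by (6), the extra gates of $\mathcal B_{ACD}$ act inside $Y$. Step (ii) holds because $\mathcal B_A$ avoids $C(s)$, which is therefore still in the state $|0\rangle$. For (iii), the region $Y'\subseteq D(s)$ avoids $A$, $B(s)$ and $C(s)$. So $\mathcal R_{Y'}$ commutes with $\mathcal Q$ and acts only on discarded qubits. ∎

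## Appendix B. Proof of the Lower Bounds

*Proof of Theorem 18.* Put $\alpha=120\varepsilon\le1$, $r_0=1/n$, $r_1=(1+\alpha)/n$ and $p_b=r_b/(1+r_b)$. For $z\in\{0,1\}^n$, let

$$\rho_z=\bigotimes_{i=1}^n\frac12\Big(I+(1-2p_{z_i})\frac{X+Y+Z}{\sqrt3}\Big),$$

where $X,Y,Z$ are the Pauli matrices. Single-qubit channels prepare these states and resets reverse them, so they lie in $\mathsf{Triv}(1,1,0)$. They share an eigenbasis, in which $\rho_z$ is the distribution $P_z=\prod_i\mathrm{Bernoulli}(p_{z_i})$.

*Separation.* By the Gilbert–Varshamov bound, there are at least $e^{n/8}$ strings with pairwise Hamming distances at least $n/4$. Let $e_i$ be the $i$-th string of weight one. We have $P_z(e_i)=P_z(0^n)\,r_{z_i}$, $P_z(0^n)\ge e^{-2}$ and $\sum_ir_{z_i}\le2$. For two distinct codewords it follows that

$$2\|P_z-P_{z'}\|_1\ge\sum_i|P_z(e_i)-P_{z'}(e_i)|+2|P_z(0^n)-P_{z'}(0^n)|\ge e^{-2}\sum_i|r_{z_i}-r_{z_i'}|\ge\frac{\alpha}{4e^2}.$$

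Thus $\|\rho_z-\rho_{z'}\|_1>2\varepsilon$, and the learner identifies a uniformly random codeword with probability at least $2/3$. By Fano's inequality, its data have mutual information at least $n/12-\ln2\ge n/24$ with the codeword. This information is at most the largest KL divergence between the data under some $z$ and the data under $0^n$.

*General measurements.* We use

$$\mathrm{KL}(\mathrm{Bernoulli}(u)\,\|\,\mathrm{Bernoulli}(u'))\le\frac{(u-u')^2}{u'(1-u')}.$$

Any measurement of the commuting states $\rho_z$ is a post-processing of samples from $P_z$. Since $|p_1-p_0|\le\alpha/n$ and $p_0(1-p_0)\ge1/(4n)$, the divergence from $M$ copies is at most $4\alpha^2M$. Hence $M\ge n/(96\alpha^2)$.

The term $\log(1/\delta)/\varepsilon^2$ is the standard cost of distinguishing one coin of bias $1/2$ from one of bias $1/2+2\varepsilon$.

*Pauli measurements.* Every Pauli measurement of qubit $i$ has outcome probabilities $\frac12(1\pm(1-2p_{z_i})/\sqrt3)$. Their product is at least $1/6$, and they move by at most $\alpha/(\sqrt3\,n)$ when $z_i$ changes. So each measurement contributes at most $2\alpha^2/n^2$ to the divergence. By the chain rule, the $nM$ measurements contribute at most $2\alpha^2M/n$. Hence $M\ge n^2/(48\alpha^2)$. ∎
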